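\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathcal{Z}}

\title[Optimal matrix size for Carath\'eodory interpolation]{The optimal matrix size for Carath\'eodory interpolation on the non-commutative polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Kalyuzhny\u{\i}-Verbovetzki\u{\i}, solvability of the Carath\'eodory and Carath\'eodory--Fej\'er problems on the non-commutative polydisk is decided by jointly nilpotent contractive matrices of all sizes. The least sufficient size is found for $d\times d$ data prescribed up to degree $m$ in $N$ variables, for all $N$, $m$ and $d$. It is also determined for which admissible index sets one size serves for every $d$.
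\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $p$ be a polynomial of degree at most $m$ with $d\times d$ matrix coefficients. The classical Carath\'eodory problem asks whether $p$ is the $m$th Taylor polynomial of a function with positive semidefinite real part on the unit disk. This is so exactly when $\Re p(S)\ge0$, where $S$ is the nilpotent Jordan cell of size $m+1$. In the Carath\'eodory--Fej\'er problem one looks for a contractive function, and the condition is $\|p(S)\|\le1$; see \cite{FF}. In both cases matrices of size $m+1$ decide the question, whatever $d$ is.

To pass to several variables, let $\mathcal F_N$ be the set of words in the letters $g_1,\dots,g_N$. A finite non-empty set $\Lambda\subset\mathcal F_N$ is \emph{admissible} if $uv\in\Lambda$ implies $u,v\in\Lambda$. The basic example is $\Lambda_m=\{w:|w|\le m\}$. An $N$-tuple $\T$ of matrices is \emph{$\Lambda$-nilpotent} if $\T^w=0$ for all $w\notin\Lambda$. We write $\mathcal N_n(\Lambda)$ for the set of $\Lambda$-nilpotent $N$-tuples of $n\times n$ contractions. A formal series $f=\sum f_wz^w$ belongs to the \emph{Herglotz--Agler class} (resp., the \emph{Schur--Agler class}) if $f(\T)=\sum f_w\otimes\T^w$ converges and has positive semidefinite real part (resp., norm at most one) for every $N$-tuple of strict contractions. The Carath\'eodory problem asks for a Herglotz--Agler series whose coefficients on $\Lambda$ are those of a given polynomial $p=\sum_{w\in\Lambda}p_wz^w$ with $p_\emptyset\ge0$. The Carath\'eodory--Fej\'er problem asks for a Schur--Agler series which agrees on $\Lambda$ with a given $q=\sum_{w\in\Lambda}q_wz^w$.

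\begin{thm}[Kalyuzhny\u{\i}-Verbovetzki\u{\i} \cite{KV}]\label{thm:kv}
The Carath\'eodory (resp., Carath\'eodory--Fej\'er) problem is solvable if and only if $\Re p(\T)\ge0$ (resp., $\|q(\T)\|\le1$) for all $\T\in\mathcal N_n(\Lambda)$ and all $n$.
\end{thm}

Balasubramanian \cite{Bal} extended the Carath\'eodory--Fej\'er criterion to circled matrix convex domains. More general interpolation problems were solved in \cite{BB,AM,BMV}, and a commutative analogue is given in \cite{Kn}. Some bounds on $n$ follow from known arguments. Compression to a cyclic subspace, as in \cite{FNT,Kn}, shows that $n=d\,\#\Lambda$ is enough. Gribling and Laurent \cite{GL} cut words in the middle and showed that the completely bounded norm of a scalar $m$-linear form is attained in size $N^{\lfloor m/2\rfloor}+N^{\lceil m/2\rceil}$. For real scalar bilinear forms there is Tsirelson's square root bound \cite{Ts}, which is proved and shown to be attained in \cite{GLL}. To our knowledge, the least sufficient $n$ in Theorem~\ref{thm:kv} has not been determined.

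We show that this number is the same for both problems, and we denote it by $\nu(\Lambda,d)$. Our main result is its exact value for $\Lambda=\Lambda_m$. Let $N\ge2$, $m\ge1$, $(N,m)\ne(2,1)$, and put $L=d\sum_{0\le j<m/2}N^j$. Then
\begin{equation}\label{main}
\nu(\Lambda_m,d)=
\begin{cases}
2L,& m\text{ odd},\\[2pt]
2L+\min\Bigl\{dN^{m/2},\ \bigl\lfloor\sqrt{2(N-1)L^2+1}\bigr\rfloor\Bigr\},& m\text{ even}.
\end{cases}
\end{equation}
The minimum equals its second entry unless $N=2$ and $m\ge4$. For example, a scalar problem with $N=10$ and $m=4$ has $11111$ data; size $68$ decides it, and size $67$ in general does not.

For an arbitrary admissible set we prove a dichotomy, which also covers the cases excluded above. If $\Lambda$ involves at most one letter, then $\nu(\Lambda,d)=\#\Lambda$. If $\Lambda=\{\emptyset,g_i,g_j\}$, then $\nu(\Lambda,d)=2$. For every other $\Lambda$ the number $\nu(\Lambda,d)$ grows linearly in $d$, so that no single size suffices for operator data.

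The upper bounds use minimal realizations \cite{BR} and a version of the perturbation argument which bounds the rank of extreme positive semidefinite matrices \cite{LT,Bar,Pat}. Most of the work lies in the lower bound for even $m$. It uses non-homogeneous tuples, whose optimality is certified in stages in the manner of facial reduction \cite{BW}, and a dimension count on Stiefel manifolds.

Section~\ref{sec:mom} contains the upper bounds. Section~\ref{sec:taut} gives a method for lower bounds, and Section~\ref{sec:gen} the dimension counts. The results are proved for the Carath\'eodory--Fej\'er problem in Section~\ref{sec:cf} and for the Carath\'eodory problem in Section~\ref{sec:c}.

\section{Moments of jointly nilpotent $N$-tuples}\label{sec:mom}
Fix $\Lambda$ and $d$. Define $\nu=\nu(\Lambda,d)$ as the least $n$ such that every $q$ with $d\times d$ coefficients which is contractive on $\mathcal N_n(\Lambda)$ has a Schur--Agler interpolant. A test of size $n$ includes all smaller sizes, since one can add zero summands.

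A \emph{system} consists of a $\Lambda$-nilpotent tuple $\T$ of contractions on a finite-dimensional Hilbert space $E$ and operators $X,Y:\C^d\to E$. Its \emph{cost} is $\tr(X^*X+Y^*Y)$, and its \emph{moments} are $\mu_w=Y^*\T^wX$. It is \emph{minimal} if the ranges of the $\T^wX$ span $E$ and so do those of the $(\T^w)^*Y$.

We use two standard facts \cite{BR}. The dimension of a minimal system is the rank of the Hankel matrix $(\mu_{uv})_{u,v}$, denoted by $\rank\mu$. Two minimal systems with the same moments are similar. Given any system, take the span of the ranges of the $\T^wX$, remove orthogonally its subspace annihilated by all $Y^*\T^w$, and compress. This gives a minimal system with the same moments and no larger cost.

Let $\mathcal M$ be the set of moment sequences of systems of cost at most $2$, and let $\mathcal M_n$ be its compact subset coming from $E=\C^n$. Thus $\mathcal M_n=\{\mu\in\mathcal M:\rank\mu\le n\}$. Taking direct sums shows that $\mathcal M$ is convex. If $\Lambda\subset\Lambda_m$, then $\mu_{uv}\ne0$ forces $|u|\le m/2$ or $|v|<m/2$. Hence
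\begin{equation}\label{hankel}
\rank\mu\le d\,\#\{w\in\Lambda:|w|\le m/2\}+d\,\#\{w\in\Lambda:|w|<m/2\},
\end{equation}
and $\mathcal M$ is compact.

\begin{prop}\label{prop:dual}
The number $\nu$ is the largest rank of an extreme point of $\mathcal M$, and $\mathcal M$ is the convex hull of $\mathcal M_\nu$.
\end{prop}
\begin{proof}
Regard $X$ and $Y$ as vectors in $\C^d\otimes E$. Then
\[
\max_{\T\in\mathcal N_n(\Lambda)}\|q(\T)\|=\max_{\mu\in\mathcal M_n}\Re\sum_w\tr(q_w^{\mathsf T}\mu_w).
\]
By Theorem~\ref{thm:kv} and homogeneity, size $n$ suffices if and only if $\mathcal M_n$ and $\mathcal M$ have the same support function. This means that the convex hull of $\mathcal M_n$ is $\mathcal M$, i.e., that $\mathcal M_n$ contains all extreme points.
\end{proof}

\begin{prop}\label{prop:upper}
The number $\nu(\Lambda_m,d)$ does not exceed the right-hand side of \eqref{main}.
\end{prop}
\begin{proof}
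By \eqref{hankel} only the square root bound for $m=2k$ remains. Take a minimal system of cost at most $2$ for an extreme point $\mu$. Let $K_j=\bigcap_{|w|=j}\ker\T^w$, and put
\[
E_-=K_{k+1}^\perp,\qquad E_\circ=K_{k+1}\ominus K_k,\qquad E_+=K_k.
\]
The space $K_{k+1}$ contains $\ran\T^wX$ for $|w|\ge k$, and the maps $Y^*\T^w$ with $|w|<k$ separate the points of $K_k$. Hence $\dim E_\pm\le L$. With respect to $E_-\oplus E_\circ\oplus E_+$,
\[
T_i=\begin{bmatrix}A_i&0&0\\x_i&0&0\\t_i&y_i^*&B_i^*\end{bmatrix},
\]
and all products of $k$ of the $A_i$, or of $k$ of the $B_i$, vanish. By taking Schur complements, $\|T_i\|\le1$ is equivalent to
\begin{equation}\label{contr}
\begin{bmatrix}I-A_i^*A_i-x_i^*x_i&t_i^*\\t_i&I-B_i^*B_i-y_i^*y_i\end{bmatrix}\ge0.
\end{equation}

Suppose that $(\dim E_\circ)^2>2(N-1)L^2+1$. Counting real equations gives a non-zero Hermitian $H=H_-\oplus H_\circ\oplus H_+$ such that $\tr H(XX^*+YY^*)=0$ and, for all $i$,
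\[
A_i^*H_-A_i+x_i^*H_\circ x_i=H_-,\qquad B_i^*H_+B_i+y_i^*H_\circ y_i=H_+.
\]
For real $\alpha$ with $I+\alpha H>0$ put $Q=(I+\alpha H)^{1/2}$, $X'=QX$, $Y'=QY$ and
\[
T_i'=\begin{bmatrix}Q_-A_iQ_-^{-1}&0&0\\Q_\circ x_iQ_-^{-1}&0&0\\Q_+^{-1}t_iQ_-^{-1}&Q_+^{-1}y_i^*Q_\circ&Q_+^{-1}B_i^*Q_+\end{bmatrix}.
\]
The matrix \eqref{contr} changes by a congruence, so each $T_i'$ is a contraction. The tuple $\T'$ is $\Lambda_m$-nilpotent, and the cost is unchanged. In each term of the block expansion of $Y'^*\T'^wX'$ the blocks of $Q$ cancel, except for at most one factor $Q_-^2$, $Q_\circ^2$ or $Q_+^2$. So the new moments are affine in $\alpha$. Since $\mu$ is extreme, they equal $\mu$.

Let $\alpha$ tend to a value at which $I+\alpha H$ is singular, and pass to a limit of $\T'$ along a subsequence. The $E_-$ and $E_\circ$ components of $\T'^wX'$ are those of $Q\T^wX$, and the $E_+$ component of $(\T'^w)^*Y'$ is that of $Q(\T^w)^*Y$. Hence the limit system is not minimal. This contradicts $\rank\mu=\dim E$.
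\end{proof}

\section{Taut $N$-tuples of partial isometries}\label{sec:taut}
In this section $\T$ is a $\Lambda$-nilpotent tuple of partial isometries on $E$, and $D_i$ is the initial space of $T_i$. Given $X,Y:\C^d\to E$, not both zero, consider the operators $G>0$ such that
\begin{equation}\label{G}
T_i^*GT_i\le G\ \ (1\le i\le N),\qquad \tr(X^*GX+Y^*G^{-1}Y)\le\tr(X^*X+Y^*Y).
\end{equation}
The first condition is equivalent to $T_iG^{-1}T_i^*\le G^{-1}$. We call $\T$ \emph{taut} if for some $X,Y$ the only solution is $G=I$.

Put $\mathcal A_0=E$ and $\mathcal A_{j+1}=\sum_iT_i(\mathcal A_j\cap D_i)$. Define $\mathcal B_j$ in the same way for the adjoint tuple.

\begin{lem}\label{lem:J}
If $\T$ is taut, then there are $\T'\in\mathcal N_\nu(\Lambda)$ and a non-zero $J:E\to\C^\nu$ such that
\begin{equation}\label{J}
T_i'J\xi=JT_i\xi,\qquad T_i'^*JT_i\xi=J\xi\qquad(\xi\in D_i).
\end{equation}
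Consequently, $H=J^*J$ satisfies
\begin{equation}\label{H}
\langle HT_i\xi,T_i\xi'\rangle=\langle H\xi,\xi'\rangle\qquad(\xi,\xi'\in D_i).
\end{equation}
If $\Lambda=\Lambda_m$, then also $H\mathcal A_j\perp\mathcal B_l$ for $j+l>m$.
\end{lem}
\begin{proof}
Normalize the cost of $(\T,X,Y)$ to be $2$. If $P$ is the projection onto the orthogonal complement of the ranges of the $\T^wX$, then $I+P$ satisfies \eqref{G}, so $P=0$. By symmetry the system is minimal.

By Proposition~\ref{prop:dual}, its moments are those of a system of cost at most $2$ whose tuple $\hat\T$ is a direct sum of members of $\mathcal N_\nu(\Lambda)$. Let $S$ be the similarity from $E$ onto the minimal compression of that system. Then $S^*S$ satisfies \eqref{G}. So $S$ is an isometry and $T_i=S^*\hat T_iS$. For $\xi\in D_i$ the equality $\|T_i\xi\|=\|\xi\|$ forces $\hat T_iS\xi=ST_i\xi$ and $\hat T_i^*ST_i\xi=S\xi$. Let $J$ be a non-zero component of $S$ in the direct sum.

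Finally, $J\mathcal A_j\subset\sum_{|w|=j}\ran\T'^w$ and $J\mathcal B_l\subset\sum_{|w|=l}\ran(\T'^w)^*$. This gives the last assertion.
\end{proof}

A \emph{flow} is a tuple of operators $\rho_i\ge0$ with $\ran\rho_i\subset D_i$. Its \emph{divergence} is $\Delta=\sum_i(\rho_i-T_i\rho_iT_i^*)$, which has trace zero. We write $[\xi]=\xi\xi^*$ for a vector $\xi$.

\begin{lem}\label{lem:flow}
Let $G$ satisfy \eqref{G}, and let $\Z=\ker(G-I)$.
\begin{description}
\item[(a)] If some flow has divergence $XX^*-YY^*$, then $\Z$ contains $\ran X$ and $\ran Y$.
\item[(b)] If the divergence of a flow has zero compression to $\Z^\perp$, and $\xi\in\ran\rho_i$, then $\xi\in\Z$ if and only if $T_i\xi\in\Z$.
\end{description}
\end{lem}
\begin{proof}
For every flow,
\begin{align*}
\tr G\Delta&=\sum_i\tr\rho_i(G-T_i^*GT_i)\ge0,\\
-\tr G^{-1}\Delta&=\sum_i\tr T_i\rho_iT_i^*(G^{-1}-T_iG^{-1}T_i^*)\ge0.
\end{align*}
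In (a) these inequalities and \eqref{G} give $\tr(G+G^{-1}-2I)(XX^*+YY^*)\le0$, and the claim follows. In (b) both traces vanish, because $\tr\Delta=0$ and $G^{\pm1}-I$ is supported on $\Z^\perp$. Hence $G\xi=T_i^*GT_i\xi$ and $G^{-1}T_i\xi=T_iG^{-1}\xi$, which give the two implications.
\end{proof}

For $E=E_0\oplus\dots\oplus E_m$ let $P_j$ be the projection onto $E_j$; the notation $E_{\ge j}$, $E_{<j}$, etc.\ has the obvious meaning. Let $m=2k$, $E_-=E_{<k}$ and $E_+=E_{>k}$. Suppose that $C_i:E_-\to E_{\le k}$ and $C_i':E_+\to E_{\ge k}$ are isometries with $C_iE_j\subset E_{>j}$ and $C_i'E_j\subset E_{<j}$. Suppose also that the spaces $P_{j+1}C_iE_j$ span $E_{j+1}$ for each $j<k$, and that the spaces $P_{j-1}C_i'E_j$ span $E_{j-1}$ for each $j>k$. Put $T_i=C_i$ on $E_-$ and $T_i=C_i'^*$ on $E_{\ge k}$. This is a $\Lambda_m$-nilpotent tuple of partial isometries, and we call it \emph{layered}.

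\begin{cor}\label{cor:layer}
Let $\T$ be layered and taut. Suppose that $H_k$ is scalar whenever a Hermitian $H=H_-\oplus H_k\oplus H_+$ satisfies
\begin{equation}\label{rigid}
C_i^*HC_i=H_-,\qquad C_i'^*HC_i'=H_+\qquad(1\le i\le N).
\end{equation}
Then $\nu(\Lambda_m,d)\ge\dim E$.
\end{cor}
\begin{proof}
By induction, $\mathcal A_j\supset E_{\ge j}$ and $\mathcal B_j\supset E_{\le m-j}$ for $j\le k+1$. So the operator $H$ of Lemma~\ref{lem:J} has the stated block form and satisfies \eqref{rigid}. By nilpotency, \eqref{rigid} determines $H_\pm$ from $H_k$. Hence $H$ is a non-zero scalar, and $J$ is injective.
\end{proof}

\section{Isometries in general position}\label{sec:gen}
Dimensions of vector subspaces of $\C^r$ are complex. Dimensions of sets of matrices or of subspaces are real dimensions of semialgebraic sets \cite{BCR}. \emph{Generic} means on a dense open set. For Hermitian $H$ we write $H_W$ for its compression to $W$, and we put
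\[
b(H)=\min_{\lambda\in\mathbb R}\rank(H-\lambda),\qquad \phi_n(b)=n^2-(n-b/2)_+^2.
\]
The Hermitian $r\times r$ matrices of rank $b$ form a manifold of dimension $2br-b^2$.

\begin{lem}\label{lem:st}
Let $H$ and $G$ be Hermitian matrices of sizes $r\ge n$. Put $\sigma_\lambda=\dim\ker(G-\lambda)+n-\rank(H-\lambda)$. Among the isometries $x:\C^n\to\C^r$, those with $x^*Hx=G$ have codimension at least
\[
n^2-\tfrac14\sum_\lambda(\sigma_\lambda)_+^2,
\]
where $\lambda$ runs over the common eigenvalues of $H$ and $G$. If $r\ge2n$, this number is at least
\begin{equation}\label{st}
n^2-\tfrac14\bigl(2n-b(H)\bigr)_+\bigl(2n-b(H)-b(G)\bigr)_+\ \ge\ \phi_n(b(H)).
\end{equation}
\end{lem}
\begin{proof}
For a solution $x$ let $F_\lambda=\ker(H-\lambda)x$. It is contained in $V_\lambda=\ker(G-\lambda)$. Let $f_\lambda$ and $g_\lambda$ be the dimensions of these spaces, and let $b_\lambda=\rank(H-\lambda)$. The space $(H-\lambda)xV_\lambda$ has dimension $g_\lambda-f_\lambda$. It lies in $\ran(H-\lambda)\cap\ker x^*$, which has dimension $b_\lambda-(n-f_\lambda)$. Hence $2f_\lambda\ge\sigma_\lambda$.

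Fix the numbers $f_\lambda$, and put $F=\bigoplus F_\lambda$. Choosing $F_\lambda$ and $x|_{F_\lambda}$ takes $2f_\lambda(g_\lambda-f_\lambda)+2f_\lambda(r-b_\lambda)-f_\lambda^2$ parameters. The remaining isometry $x':F^\perp\to(xF)^\perp$ is a regular point of $x'\mapsto x'^*Hx'$. Indeed, if a Hermitian $\tau\ne0$ annihilated the range of the derivative, then $H$ would commute with $x'\tau x'^*$. So $\ran x'$ would contain an eigenvector of $H$, contrary to the definition of $F$. Thus $x'$ takes $2(n-\dim F)(r-n)$ parameters. The total is
\[
2n(r-n)+\sum f_\lambda(2\sigma_\lambda-3f_\lambda)\le2n(r-n)+\tfrac14\sum(\sigma_\lambda)_+^2,
\]
while all isometries form a manifold of dimension $2n(r-n)+n^2$.

If $r\ge2n$, then $b_\lambda\ge n$, and so $\sigma_\lambda\le g_\lambda$, for all $\lambda$ but at most one. Therefore $\sum(\sigma_\lambda)_+\le(2n-b(H))_+$. Also each $\sigma_\lambda\le2n-b(H)-b(G)$. This proves \eqref{st}.
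\end{proof}

\begin{lem}\label{lem:open}
Let $s\ge2$ and $n\le p<\sqrt{2s}\,n$. There is a non-empty open set of $2s$-tuples $(U_j)$ of $n$-dimensional subspaces of $\C^p$ for which there exist $\sigma_j\ge0$ with $\ran\sigma_j=U_j$ and
\begin{equation}\label{bal}
\sigma_1+\dots+\sigma_s=\sigma_{s+1}+\dots+\sigma_{2s}>0.
\end{equation}
\end{lem}
\begin{proof}
Let $g$ be the dimension of the product of the Grassmannians. Let $c(U)$ be the dimension of the space of Hermitian $K$ with all $K_{U_j}=0$. For $1\le b\le p$ we have $2bp-b^2<2s\phi_n(b)$. This is clear for $b\ge2n$; for $b\le2n$ divide by $b$ and check the endpoints $0$ and $2n$. By the first part of Lemma~\ref{lem:st} with $G=0$, the pairs $(U,K)$ with $K\ne0$ form a set of dimension less than $g$. So for $c\ge1$ the set $\{c(U)=c\}$ has dimension less than $g-c$.

Since $p\le sn$, equation \eqref{bal} has solutions in positive semidefinite matrices of rank $n$. Applying congruences to its left side shows that it is regular. So these solutions form a manifold of dimension $g+2sn^2-p^2$. Those with given ranges $U$ form a set of dimension at most $2sn^2-p^2+c(U)$. Hence the solutions with $c(U)\ge1$ have lower dimension, and the ranges of the others fill a set of dimension $g$.
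\end{proof}

In the next two proofs $x$ ranges over a manifold $\mathcal Q$ of tuples of isometries, and $H$ is subject to linear equations, depending on $x$, which $H=I$ always satisfies. If there is a non-scalar solution for some $x$, then the solution space has dimension at least two. It is therefore enough to show that the set of all solutions $(x,H)$ has dimension less than $\dim\mathcal Q+2$.

\begin{prop}\label{prop:two}
Let $N\ge2$ and $r=\lfloor\sqrt{2(N-1)d^2+1}\rfloor$. For generic isometries $x_1,\dots,x_{2N}:\C^d\to\C^r$, only scalar Hermitian $H$ satisfy
\[
x_1^*Hx_1=\dots=x_N^*Hx_N,\qquad x_{N+1}^*Hx_{N+1}=\dots=x_{2N}^*Hx_{2N}.
\]
\end{prop}
\begin{proof}
Let $N\ge3$ and $M=2N-2$. Then $r\ge2d$. Also $2r\le(N+1)d$, because $4r^2\le(N+1)^2d^2+4$ and $r$ is an integer. For fixed $H$, $x_1$, $x_{N+1}$, the other isometries lie in a set of codimension at least $M\phi_d(b)$, where $b=b(H)$. If $b\ge2d$, use $r^2\le Md^2+1$. If $b\le2d$, then $H$ takes at most $2br-b^2+1$ parameters, and $2r-b\le M(d-b/4)$, as one checks at $b=0$ and $b=2d$.

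Let $N=2$. We may assume $d\ge2$, so that $\kappa=r-d\ge1$. The matrices $H$ with eigenvalue multiplicities $e_\lambda$ take $r^2-\sum(e_\lambda^2-1)$ parameters. For fixed $H$, the matrices $G$ having these eigenvalues with multiplicities $g_\lambda\ge0$ take at most $d^2-\sum g_\lambda^2$ parameters. By Lemma~\ref{lem:st}, each of the two equations defines a set of codimension at least
\[
d^2+\sum\bigl(g_\lambda^2-\tfrac12(g_\lambda+e_\lambda-\kappa)_+^2\bigr)\ge d^2-\sum(e_\lambda-\kappa)_+^2.
\]
So we need $\sum\psi(e_\lambda)\le\psi(r)$, where $\psi(e)=2(e-\kappa)_+^2-e^2+1$. Now $\psi\le0$ on $[1,\kappa]$, $\psi$ is convex on $[\kappa,r]$, and $\psi(r)\ge0$. Hence $\psi(e)\le e\psi(r)/r$, and we sum over $\lambda$.
\end{proof}

In higher degrees some columns of the isometries have to be prescribed.

\begin{prop}\label{prop:gen}
Let $s\ge3$ and $1\le d\le\ell$. Put $M=2s$, $f=s\ell$, $n=f+d$, $L=n+\ell$ and $r=\lfloor\sqrt{ML^2+1}\rfloor$. Let $F=\C^s\otimes\C^\ell\subset R\subset\C^r$, where $\dim R=n$. Let $v_1,\dots,v_s$ and $v_{s+1},\dots,v_M$ be bases of $\C^s$ such that neither transition matrix has a zero entry, and put $Z_j=v_j\otimes\C^\ell$. Let $\mathcal S\ni I$ be a subspace of codimension $M\ell^2$ in the Hermitian operators on $F$. Then for generic isometries $x_j:R\to Z_j^\perp$, only scalar Hermitian $H$ satisfy
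\begin{equation}\label{sys}
H_F\in\mathcal S,\qquad x_j^*HZ_j=0,\qquad x_j^*Hx_j=H_R\qquad(1\le j\le M).
\end{equation}
\end{prop}
\begin{proof}
Put $\theta=\sqrt M$ and $p=r-f$. Note that
\[
r\ge2L,\qquad f\ge\tfrac34n,\qquad L\ge\tfrac{s+2}{s+1}\,n.
\]
We consider only those $H$ for which \eqref{sys} has a solution $x$. Let $H_{11},H_{21},H_{22}$ be the blocks of $H$ with respect to $F\oplus F^\perp$, and let $K=\ker H_{21}$. Put
\[
t=\dim K,\quad t_j=\dim(K\cap Z_j),\quad a=f-t,\quad a_j=\ell-t_j,\quad y=b(H_R).
\]
Let $W_j$ be the orthogonal complement of $Z_j+H\bigl(Z_j\ominus(K\cap Z_j)\bigr)$. It depends only on $H_{11}$ and $H_{21}$, and $\dim W_j=r-\ell-a_j\ge2n$. Put
\[
b_j=b(H_{W_j}),\qquad\beta=\min_j(b_j+2a_j).
\]
Fix all these integers.

\emph{Step 1: the count.} The range of $x_j$ lies in $W_j$. By \eqref{st}, for fixed $H$ the isometry $x_j$ is confined to a set of codimension at least
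\[
c_j=2na_j+n^2-\tfrac14(2n-b_j)_+(2n-b_j-y)_+.
\]
Let $\delta_{11},\delta_{21},\delta_{22}$ be the numbers of parameters needed to choose the three blocks in turn, and let $\delta$ be their sum. We must prove that $\delta<\sum c_j+2$. Clearly,
\[
\delta_{11}\le\min\{f^2-M\ell^2,\ 2fy+1\}.
\]

The spaces $Z_1,\dots,Z_s$ are independent. Choose first the spaces $K\cap Z_j$ for $j\le s$, then $K$, then $H_{21}$. This takes at most $2a(r-a)-2\sum_{j\le s}t_j(a-a_j)$ parameters. Averaging with the same bound for $j>s$ gives
\begin{equation}\label{d21}
\delta_{21}\le2a(r-a)-\sum_{j=1}^Mt_j(a-a_j).
\end{equation}
Independence also gives $\sum t_j\le2t$.

Take $j$ and $\lambda$ at which $\beta$ is attained, and let $O=\ker(H_{W_j}-\lambda)$. If $v\in O\cap F$, then $H_{21}v\in H_{21}Z_j$. So $O\cap F\subset(K+Z_j)\ominus Z_j$, which has dimension $t-t_j$. Hence the projection of $O$ to $F^\perp$ has dimension at least $r-t-\beta=p+a-\beta$. In particular $\beta\ge a$. When $H_{22}$ moves with $\lambda$ and $\dim O$ fixed, its derivative has zero compression to that projection. Allowing one parameter for $\lambda$, we get
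\[
\delta_{22}\le p^2-(p+a-\beta)_+^2+1.
\]
If $\beta<2n/3$, the term $1$ can be dropped. Indeed, in that case $H_R-\lambda=x_j^*(H_{W_j}-\lambda)x_j$ has rank less than $f$, so $\lambda$ is an eigenvalue of $H_{11}$.

These bounds are non-decreasing in $r$. From now on we replace $r$ by the real number $\sqrt{ML^2+1}>\theta L$, keeping $p=r-f$.

\emph{Step 2: the case $\beta<2n/3$.} Put $u=\beta-a\ge0$. Since $b_j\ge(\beta-2a_j)_+$,
\[
c_j\ge2na_j+\phi_n\bigl((\beta-2a_j)_+\bigr)+ny/3.
\]
Consider $2na_j+\phi_n((\beta-2a_j)_+)+(\ell-a_j)(a-a_j)$ as a function of $a_j$. For $a_j\le\beta/2$ it equals $n\beta-\beta^2/4+a\ell+a_j(u-\ell)$, and for $a_j\ge\beta/2$ it increases. So it is at least $n\beta-\beta^2/4+a\ell-\frac\beta2(\ell-u)_+$. We have $Mny/3\ge2fy$ and $s(\ell-u)_+\le f-u$. Therefore
\begin{align*}
\sum c_j+1-\delta&\ge Mn\beta-\tfrac M4\beta^2-\beta(f-u)-2p\beta+2a^2+u^2\\
&\ge\beta\bigl(Mn+f-2r-\tfrac{M-5}4\beta\bigr),
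\end{align*}
because $2a^2+u^2+\beta u\ge\frac54\beta^2$. As $2r\le(s+2)L\le(s+\frac83)n+f$, the last bracket is at least $(4s-11)n/6>0$.

\emph{Step 3: the case $\beta\ge\beta_0:=2n/3$.} If $t=0$ and $\beta\ge2L$, then $c_j=L^2-\ell^2$ and $\delta\le r^2-M\ell^2=\sum c_j+1$. We exclude this case below. In general,
\[
c_j\ge L^2-\ell^2-2nt_j-(L-\beta/2-t_j)_+^2.
\]
Using $\delta_{11}\le f^2-M\ell^2$, we obtain
\[
\sum c_j+2-\delta\ge2t(r-2f+t)+(r-t-\beta)_+^2-\sum\psi(t_j),
\]
where $\psi(\tau)=\tau(L+d+t-\tau)+(L-\beta/2-\tau)_+^2$ is concave. Let $\tau$ be the mean of the $t_j$, so that $\tau\le\ell$ and $M\tau\le2t$. Then the right side is at least
\[
\Phi(\beta)=\Phi_0+(r-t-\beta)_+^2-M(L-\tau-\beta/2)_+^2,
\]
where
\[
\Phi_0=2t(r-f-\ell-2n)+(2t-M\tau)(L+d+t)+M\tau^2.
\]

We claim that $\Phi(\beta_0)>0$. Put $\Pi=(r-\beta_0)^2-M(L-\beta_0/2)^2$. Expanding gives
\[
\Phi(\beta_0)=\Pi+3t^2-2t(2f-\beta_0)-M\tau(t+\beta_0+d-L).
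\]
This is affine in $M\tau$. It is at least $\Pi-16n^2/27$ for $M\tau=0$, and at least $\Pi-(f-\ell)^2$ for $M\tau=2t$. Moreover,
\[
\Pi\ge(\theta-2)\beta_0\bigl(\theta L-(\theta+2)\beta_0/4\bigr).
\]
For $s\ge4$ this is at least $(\theta-2)(5\theta-2)n^2/9>n^2$. For $s=3$ we have $L\ge5n/4$, so $\Pi>0.69\,n^2$, while $f-\ell\le2n/3$. The claim follows.

The function $\Phi$ is concave on $[\beta_0,2L-2\tau]$, and $\Phi(\beta)\ge\Phi_0$ for $\beta\ge2L-2\tau$. If $t=0$, then $\Phi_0=0$ and $\beta<2L$, so $\Phi(\beta)>0$. If $t>0$, we use $\Phi(\beta)\ge\min\{\Phi(\beta_0),\Phi_0\}$. For $s\ge4$ we have $r\ge L+2n$, so $\Phi_0>0$ and the proof is complete.

\emph{Step 4: the case $s=3$, $t>0$, $\Phi_0\le0$.} Here $r-f-\ell-2n\ge(4\sqrt6-10)\ell>-\ell/4$. So $\Phi_0\le0$ implies $2t-6\tau\le t/8$. Then $6\tau^2>t^2/2$, whence $\Phi_0>-t(\ell-t)/2$ and $t<\ell$.

We improve \eqref{d21}. Write $K\cap Z_j=v_j\otimes V_j$, and put $\sigma=t_1+t_2+t_3$ and $\sigma'=t_4+t_5+t_6$. Choose $j>3$ with $t_j\ge\sigma'/3$. The space $v_j\otimes V_j$ meets $\sum_{i\le3}v_i\otimes V_i$ in dimension at least $\sigma'/3-(t-\sigma)\ge5t/24$. All coordinates of $v_j$ in the basis $v_1,v_2,v_3$ are non-zero, so $e=\dim(V_1\cap V_2\cap V_3)\ge5t/24$. Choosing this intersection before $V_1,V_2,V_3$ saves
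\[
2e(2\ell-\sigma+e)\ge\tfrac5{12}\,t(2\ell-t)>-\Phi_0
\]
parameters. The same saving applies to the second basis, hence to \eqref{d21}. Thus $\delta<\sum c_j+2$ in this case too.
\end{proof}

\section{The Carath\'eodory--Fej\'er interpolation problem}\label{sec:cf}

\begin{thm}\label{thm:main}
Let $N\ge2$, $m\ge1$, $(N,m)\ne(2,1)$ and $d\ge1$. Then \eqref{main} holds. That is, if $\nu$ is the right-hand side of \eqref{main}, then the Carath\'eodory--Fej\'er problem with $d\times d$ data $q$ on $\Lambda_m$ is solvable if and only if $\|q(\T)\|\le1$ for all $\T\in\mathcal N_\nu(\Lambda_m)$, and some unsolvable data pass this test on $\mathcal N_{\nu-1}(\Lambda_m)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:upper} only the lower bound remains. We construct a taut tuple on a space $E=E_0\oplus\dots\oplus E_m$ of the required dimension, with $\dim E_j=\dim E_{m-j}=n_j:=dN^j$ for $j<m/2$. Unless stated otherwise, $X$ and $Y$ are the inclusions of $E_0$ and $E_m$. To prove tautness we show that $\Z=E$ in Lemma~\ref{lem:flow}.

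On $\C^h$ let $C$ be the cyclic shift, and let $D$ be the diagonal matrix of the $h$th roots of unity. Let $S_i:\C^{n_j}\to\C^{n_{j+1}}$ send $e_c$ to $e_{N(c-1)+i}$. We say that $\T$ is \emph{standard to depth $l$} if, for $j<l$, it acts as $S_i$ from $E_j$ to $E_{j+1}$ and as $S_i^*$ from $E_{m-j-1}$ to $E_{m-j}$. In that case, taking $\rho_i=N^{-j-1}T_i^*T_i$ on $E_j$ and on $E_{m-j-1}$ for $j<l$ gives a flow with divergence
\begin{equation}\label{std}
P_0-P_m-N^{-l}(P_l-P_{m-l}).
\end{equation}

\emph{Case 1: $m=2k+1$.} Let $\T$ be standard to depth $k$. From $E_k$ to $E_{k+1}$ put $T_1=C$, $T_2=CD$, and $T_i=I$ for $i\ge3$. Adding $N^{-k-1}P_k$ to each $\rho_i$ turns \eqref{std} into $P_0-P_m$. By Lemma~\ref{lem:flow}, $\Z$ contains $E_0,E_1,\dots$ in turn.

Here $\mathcal A_j=E_{\ge j}$ and $\mathcal B_j=E_{\le m-j}$, so the operator of Lemma~\ref{lem:J} is $H=\bigoplus H_j$. By \eqref{H}, $H_k$ commutes with $D$, hence is diagonal, and $H_{k+1}=CH_kC^*$. If $N\ge3$, then $H_k$ also commutes with $C$. If $N=2$, then $k\ge1$, and the diagonal entries in positions $2c-1$ and $2c$ agree both in $H_k$ and in $CH_kC^*$. In either case $H_k$ is scalar. So $H$ is scalar and $J$ is injective.

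\emph{Case 2: $m=2$.} Let $E_1=\C^r$ with $r$ as in Proposition~\ref{prop:two}. Since $r^2<2Nd^2$, we can choose isometries $x_j$ as in that proposition whose ranges satisfy Lemma~\ref{lem:open} with $s=N$. Put $C_i=x_i$ and $C_i'=x_{N+i}$. The flow $\rho_i=x_i^*\sigma_ix_i\oplus\sigma_{N+i}$ has divergence $XX^*-YY^*$ for suitable $X,Y$ with ranges $E_0,E_2$. So $\T$ is taut, and Corollary~\ref{cor:layer} applies.

\emph{Case 3: $N=2$ and $m=2k\ge4$.} Let $\T$ be standard to depth $k-2$, and put $h=n_{k-2}$. Denote the orthonormal bases of $E_{k-2},\dots,E_{k+2}$ by
\[
\{o_c\},\quad\{u_c,u_c'\},\quad\{e_c,e_c',f_c,f_c'\},\quad\{v_c,v_c'\},\quad\{o_c'\},\qquad c\in\mathbb Z/h\mathbb Z.
\]
Let $\omega=\exp(2\pi\mathrm i/h)$, and take $|\zeta|=1$ with $\zeta^h\ne1$. Define a layered tuple by
\begin{gather*}
T_1:\quad o_c\mapsto u_c\mapsto e_c\mapsto v_c,\qquad u_c'\mapsto e_c'\mapsto v_c'\mapsto o_c',\\
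T_2:\quad u_c\mapsto f_c\mapsto\omega^cv_c,\qquad u_c'\mapsto f_c'\mapsto\zeta v_{c+1}',\\
T_2:\quad \sqrt5\,o_c\mapsto2u_c'+e_c,\qquad2v_c+e_c'\mapsto\sqrt5\,o_c'.
\end{gather*}
A direct computation shows that the flow
\begin{align*}
\rho_1&=\sum_c\bigl(3[o_c]+2[u_c]+[u_c']+[e_c]+2[u_c'+e_c]+2[e_c']+3[v_c']\bigr),\\
\rho_2&=\sum_c\bigl(5[o_c]+[u_c]+[u_c']+[f_c]+[f_c']+[2v_c+e_c']\bigr)
\end{align*}
has divergence $8(P_{k-2}-P_{k+2})$. A multiple of it turns \eqref{std} into $P_0-P_m$. By Lemma~\ref{lem:flow}, $\Z$ contains the outer layers, then the vectors in the $T_1$-strings above, and then $f_c,f_c'$.

Let $H$ satisfy \eqref{rigid}. The equations for $T_1$ and $T_2$ show that its matrices on $\{u,u'\}$, $\{e,e'\}$, $\{f,f'\}$ and $\{v,v'\}$ coincide, and that this matrix commutes with $D\oplus\zeta C$. So it equals $K\oplus K'$ with $K$ diagonal and $K'$ circulant. The equations on $E_{k-2}$ give $K=(4K'+K)/5$. Hence $K=K'$ is scalar. The equations for $T_1$ also give $HE_{k-2}\perp E_{k-1}$ and $HE_{k+2}\perp E_{k+1}$. Those for $T_2$ then show that $He_c$ and $He_c'$ are orthogonal to all vectors $f,f'$. So $H_k$ is scalar, and Corollary~\ref{cor:layer} applies with $\dim E_k=d\,2^k$.

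\emph{Case 4: $N\ge3$ and $m=2k\ge4$.} Put
\[
s=N-1,\qquad n=n_{k-1},\qquad\ell=L-n,\qquad r=\lfloor\sqrt{2sL^2+1}\rfloor.
\]
Then $n=s\ell+d$ and $\ell\ge d$.

\emph{(i) Two bases.} Let $\varphi_1,\dots,\varphi_s$ be the orthonormal Fourier basis of $\C^s$, with $\sum\varphi_i=\sqrt s\,e_1$. Put $v_i=\varphi_i$ and $v_{s+i}=\varphi_i+\omega_ie_1$, where $\omega_1=\mathrm i$ and the other $\omega_i$ equal $1$. Since $\sum_iv_{s+i}=(\sqrt s+\sum\omega_i)e_1$, these are two bases whose transition matrices have no zero entries.

For $s\ge3$ the matrices $[e_1],[v_1],\dots,[v_{2s}]$ are linearly independent. Indeed, let $\sum\alpha_j[v_j]=\alpha[e_1]$ with real coefficients. The circulant $\sum(\alpha_i+\alpha_{s+i})[\varphi_i]$ has zero compression to $e_1^\perp$, so it is zero. It follows that $\sum\alpha_{s+i}\bar\omega_i\varphi_i$ is a multiple of $e_1$. Thus $\alpha_{s+i}\bar\omega_i$ does not depend on $i$, and all coefficients vanish. For $s=2$ the four matrices $[v_j]$ form a basis, since three of them span the real symmetric matrices and the fourth is not real.

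\emph{(ii) The tuple.} Let $\dim E_k=r$, and let $e(j,c)$, $1\le c\le\dim E_j$, be an orthonormal basis of $E_j$. For $c\le n$ the vectors $e(\cdot,c)$ form the \emph{$c$th chain}. Let $T_1$ shift each chain forward and annihilate the remaining basis vectors. Let $R$ be the span of $e(k,1),\dots,e(k,n)$. We identify $E_{k\pm1}$ with $R$ along the chains.

Number the pairs $(j,c)$ with $j<k$ lexicographically by $u=1,\dots,L$. Write $j(u),c(u)$ for the two entries, so that $c(u)\le u$. For $u\le\ell$ put
\[
J_u=\{s(u-1)+1,\dots,su\},\qquad I_u=d+J_u.
\]
The sets $I_u$ with $j(u)=j$ partition the chains that begin in $E_{j+1}$. For a set $I$ of $s$ consecutive integers and $v\in\C^s$, put $e(j,I,v)=\sum_{c\in I}v_{(c)}e(j,c)$, where $v_{(c)}$ is the coordinate of $v$ with index congruent to $c$ modulo $s$. Write $v\otimes u=e(k,J_u,v)$. This defines $F=\C^s\otimes\C^\ell\subset R$ and $Z_j=v_j\otimes\C^\ell$.

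Take $0<\varepsilon<1$ and isometries $x_j:R\to E_k\ominus Z_j$. For $1\le i\le s$ put $C_{i+1}=x_i$ on $E_{k-1}$ and $C_{i+1}'=x_{s+i}$ on $E_{k+1}$. For the pair $(j,c)$ with number $u\le\ell$, put
\begin{align*}
C_{i+1}e(j,c)&=\frac{e(j+1,I_u,\varphi_i)+\varepsilon\,v_i\otimes u}{\sqrt{1+\varepsilon^2\|v_i\|^2}},\\
C_{i+1}'e(m-j,c)&=\frac{e(m-j-1,I_u,\varphi_i)+\varepsilon\,v_{s+i}\otimes u}{\sqrt{1+\varepsilon^2\|v_{s+i}\|^2}}.
\end{align*}

We have $n\le r-n<\sqrt{2s}\,n$, because $\sqrt{2s}\,\ell\le s\ell\le n-1$. Let $P$ be the projection onto $E_k\ominus R$. By Lemma~\ref{lem:open} there is a non-empty open set $\Omega$ of tuples $x$ for which the $Px_j$ are injective and their ranges carry a solution of \eqref{bal}. For $x\in\Omega$ the tuple $\T$ is layered.

\emph{(iii) $\T$ is taut for $x\in\Omega$.} The flow $\rho_1=\sum_{c\le d,\,j<m}[e(j,c)]$ has divergence $P_0-P_m$. So the first $d$ chains lie in $\Z$.

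Suppose that the first $d+s(u-1)$ chains lie in $\Z$, where $u\le\ell$. They include the chain $c(u)$ and the first chain of $J_u$. Put $h=k-1-j(u)$. For $c\in I_u$ let $\varepsilon_c=\varepsilon$ if $c\in J_u$, and $\varepsilon_c=0$ otherwise. Put
\[
\xi_c=e(k-h,c)+\varepsilon_ce(k,c),\qquad\eta_c=e(k+h,c)+\varepsilon_ce(k,c).
\]
Modulo $\Z$, the two numerators in (ii) equal $\sum_c(\varphi_i)_{(c)}\xi_c$ and $\sum_c(\varphi_i)_{(c)}\eta_c$. Consider the flow
\begin{align*}
\rho_1&=\sum_{c\in I_u}\sum_{l=0}^{h-1}\bigl([T_1^l\xi_c]+(1-\varepsilon_c^2)[e(k+l,c)]\bigr),\\
\rho_{i+1}&=(1+\varepsilon^2\|v_i\|^2)[e(j(u),c(u))]\\
&\qquad+(1+\varepsilon^2\|v_{s+i}\|^2)[C_{i+1}'e(m-j(u),c(u))].
\end{align*}
The sum for $\rho_1$ telescopes to give $\rho_1-T_1\rho_1T_1^*=\sum_c([\xi_c]-[\eta_c])$. After compression to $\Z^\perp$ the other terms of the divergence cancel this, since the $\varphi_i$ form an orthonormal basis. By Lemma~\ref{lem:flow}(b) the numerators lie in $\Z$. Hence so do $\xi_c$ and $\eta_c$, and then $T_1^h\xi_c=e(k,c)+\varepsilon_ce(k+h,c)$. As $\varepsilon_c<1$, we get $e(k,c)\in\Z$. The range of $\rho_1$ contains all of the $c$th chain but its last vector, so the whole chain lies in $\Z$.

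By induction, $\Z\supset E_-\oplus R\oplus E_+$. Choose $\tau_j>0$ on $R$ with $Px_j\tau_jx_j^*P=\sigma_j$ as in \eqref{bal}. Take $\rho_1=0$ and $\rho_{i+1}=\tau_i\oplus x_{s+i}\tau_{s+i}x_{s+i}^*$ on $E_{k-1}\oplus E_k$. Lemma~\ref{lem:flow}(b) applies to this flow and gives $\ran x_i\subset\Z$ for $i\le s$. Thus $\Z=E$.

\emph{(iv) The equations \eqref{rigid}.} We now write $H$ for $H_k$. The equations for $T_1$ say that $H_-$ and $H_+$ have the same $L\times L$ matrix $\Gamma$. Its entry $\Gamma_{uu'}$ is $H_{c(u)c(u')}$ if $j(u)=j(u')$, and $0$ otherwise. Let $\Gamma_\ell$ be its leading $\ell\times\ell$ block. The other equations become, for $1\le j\le2s$,
\begin{gather}
x_j^*HZ_j=0,\qquad x_j^*Hx_j=H_R,\label{top}\\
(v_j\otimes I)^*H_F(v_j\otimes I)-\|v_j\|^2\Gamma_\ell=\varepsilon^{-2}\Theta_j(H),\label{low}
\end{gather}
where the linear maps $\Theta_j$ depend neither on $\varepsilon$ nor on $x$, and $\Theta_j(I)=0$.

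It suffices to find one $x$ for which this system has only scalar solutions when $\varepsilon^{-2}$ is replaced by $0$. Indeed, this property is the non-vanishing of a minor. For that $x$ it then holds for all but finitely many $\varepsilon$. Fix such an $\varepsilon\in(0,1)$. The tuples $x$ form a connected real analytic manifold, so the property holds for some $x\in\Omega$, and Corollary~\ref{cor:layer} gives $\nu\ge2L+r$.

So put $\varepsilon^{-2}=0$, and let $\pi(u)=\lceil c(u)/s\rceil$. Then $\pi(u)<u$ for $u>1$. View $H_F$ as a matrix of $s\times s$ blocks $H^{uu'}$. The $(u,u')$ entry of \eqref{low} involves $v_j^*H^{uu'}v_j$ and at most one entry of $H^{\pi(u)\pi(u')}$. For $u=u'=1$ that entry is $e_1^*H^{11}e_1$.

Let $s\ge3$. By (i) and induction on $u+u'$, the left sides of \eqref{low} can take arbitrary Hermitian values. So \eqref{low} defines a subspace $\mathcal S$ of codimension $2s\ell^2$, and Proposition~\ref{prop:gen} provides $x$.

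Let $s=2$. Then $r=2L$, and the notation $v\otimes u$ extends to all $u\le L$. For $u>\ell$ let $x_j$ send $e(k,c(u))$ to $v_j\otimes u/\|v_j\|$. Now \eqref{top} and \eqref{low} say that $(v_j\otimes I_L)^*H(v_j\otimes I_L)=\|v_j\|^2\Gamma$ for all $j$. By (i), $H=I_2\otimes\Gamma$. Hence $\Gamma_{uu}=\Gamma_{\pi(u)\pi(u)}$. For $u\ne u'$, the entry $\Gamma_{uu'}$ is either zero or equal to $\Gamma_{\pi(u)\pi(u')}$ with $\pi(u)\ne\pi(u')$. By induction $\Gamma$ is scalar, and so is $H$.
\end{proof}

We turn to arbitrary admissible sets.

\begin{thm}\label{thm:dich}
If $\Lambda$ involves at most one letter, then $\nu(\Lambda,d)=\#\Lambda$. If $\Lambda=\{\emptyset,g_i,g_j\}$ with $i\ne j$, then $\nu(\Lambda,d)=2$. In these cases the same sizes suffice for operator data. For every other admissible $\Lambda$, the number $\nu(\Lambda,d)$ is greater than $d/2$ and at most the right-hand side of \eqref{hankel}, and no size suffices for data on an infinite-dimensional space.
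\end{thm}
\begin{proof}
For one letter use the classical criterion, together with the fact that $z^m$ vanishes on nilpotent matrices of size at most $m$.

Let $\Lambda=\{\emptyset,g_1,g_2\}$. A test pair has the form $T_i=\left[\begin{smallmatrix}0&0\\K_i&0\end{smallmatrix}\right]$. Dilating $K_1,K_2$ to unitary matrices of one size does not decrease $\|q(\T)\|$. After a unitary equivalence, $K_1=I$ and $K_2$ is diagonal. So size $2$ suffices. Size $1$ tests only $q_\emptyset$.

For the other sets the upper bound was proved in Section~\ref{sec:mom}. The last assertion follows from the lower bound by padding the data with zeros. In the following examples the unused $T_i$ are zero. Each example is taut by Lemma~\ref{lem:flow}, applied to the flow $\rho_i=T_i^*T_i$, whose divergence has at most $d$ positive and at most $d$ negative eigenvalues.

If $\Lambda$ contains three letters, let them act as $I,C,D$ from one copy of $\C^d$ to another. If $\Lambda$ contains all four words of length two in $g_1,g_2$, take three copies of $\C^d$, and let the two steps be $I,I$ for $T_1$ and $C,D$ for $T_2$. In both cases \eqref{H} shows that the diagonal blocks of $J^*J$ equal one scalar, which is non-zero. So $\nu\ge d$.

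In the remaining case $\Lambda$ involves exactly two letters, say $g_1,g_2$. It contains a word $g_ig_j$ and omits a word $g_ag_b$. Write $\bar\imath=3-i$ and $\bar\jmath=3-j$. We may assume that $h=\lfloor d/2\rfloor\ge1$. Take an orthonormal basis consisting of $e_l,f_l,e_l',f_l'$ for $1\le l\le h$ and one more vector $f_0=e_0'$. Put
\[
T_je_l=f_{l-1},\qquad T_{\bar\jmath}e_l=f_l,\qquad T_ie_{l-1}'=f_l'=T_{\bar\imath}e_l',
\]
and let all other values on the basis be zero. The only non-zero product of two or more factors is $T_iT_j$.

By \eqref{J}, the images under $J$ of all basis vectors have the same non-zero norm. Suppose that $\nu\le h$. Then $Jf_0,\dots,Jf_h$ are dependent. The operator $T_j'T_{\bar\jmath}'^*$ sends $Jf_l$ to $Jf_{l-1}$. Applying it repeatedly to a dependence shows that $Jf_0$ lies in the span of $Jf_1,\dots,Jf_h$. So $Jf_0\in\ran T_1'\cap\ran T_2'$. In the same way $Je_0'\in\ran T_1'^*\cap\ran T_2'^*$. Since $T_a'T_b'=0$, this forces $Jf_0=0$, a contradiction.
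\end{proof}

\section{The Carath\'eodory interpolation problem}\label{sec:c}

\begin{thm}\label{thm:c}
Let $\Lambda$ be admissible and $\nu=\nu(\Lambda,d)$. The Carath\'eodory problem with $d\times d$ data $p$ on $\Lambda$ is solvable if and only if $\Re p(\T)\ge0$ for all $\T\in\mathcal N_\nu(\Lambda)$, and no smaller size has this property. Thus Theorems~\ref{thm:main} and~\ref{thm:dich} hold for the Carath\'eodory problem as well.
\end{thm}
\begin{proof}
We use the Cayley transform, as in \cite{KV}. Truncating a series to $\Lambda$ does not change its values on $\Lambda$-nilpotent tuples. By Theorem~\ref{thm:kv}, a size suffices exactly when the test of that size implies the tests of all sizes.

Suppose that size $n$ suffices for the Carath\'eodory--Fej\'er problem. Given $p$, let $q$ be the truncation of $(p-I)(p+I)^{-1}$. For each $\Lambda$-nilpotent $\T$, the conditions $\Re p(\T)\ge0$ and $\|q(\T)\|\le1$ are equivalent. So size $n$ suffices for the Carath\'eodory problem.

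Conversely, suppose that size $n$ suffices for the Carath\'eodory problem, and let $q$ be contractive on $\mathcal N_n(\Lambda)$. Then $\|q_\emptyset\|\le1$. For $0<t<1$, let $p$ be the truncation of $(I+tq)(I-tq)^{-1}$, with the skew-Hermitian part of its constant term removed. Then $\Re p\ge0$ on $\mathcal N_n(\Lambda)$, hence in all sizes. So $\|tq(\T)\|\le1$ in all sizes, and we let $t\uparrow1$. Neither argument uses the dimension of the coefficient space.
\end{proof}

For a general admissible set, Theorem~\ref{thm:dich} gives only the order of growth of $\nu(\Lambda,d)$ in $d$. We do not know whether $\nu(\Lambda,d)/d$ always has a limit. By \eqref{main}, the limit can be irrational.

\begin{thebibliography}{99}

\bibitem{AM} J.~Agler and J.~E. McCarthy. Pick interpolation for free holomorphic functions. {\em Amer. J. Math.}, 137:1685--1701, 2015.

\bibitem{Bal} S.~Balasubramanian. Non-commutative Carath\'eodory interpolation. arXiv:1002.2602.

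\bibitem{BB} J.~A. Ball and V.~Bolotnikov. Interpolation in the noncommutative Schur--Agler class. {\em J. Operator Theory}, 58:83--126, 2007.

\bibitem{BMV} J.~A. Ball, G.~Marx, and V.~Vinnikov. Interpolation and transfer-function realization for the noncommutative Schur--Agler class. arXiv:1602.00762.

\bibitem{Bar} A.~I. Barvinok. Problems of distance geometry and convex properties of quadratic maps. {\em Discrete Comput. Geom.}, 13:189--202, 1995.

\bibitem{BR} J.~Berstel and C.~Reutenauer. {\em Noncommutative rational series with applications}. Cambridge University Press, 2011.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. {\em Real algebraic geometry}. Springer, 1998.

\bibitem{BW} J.~M. Borwein and H.~Wolkowicz. Facial reduction for a cone-convex programming problem. {\em J. Austral. Math. Soc. Ser. A}, 30:369--380, 1981.

\bibitem{FF} C.~Foias and A.~E. Frazho. {\em The commutant lifting approach to interpolation problems}. Birkh\"auser, 1990.

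\bibitem{FNT} T.~Fritz, T.~Netzer, and A.~Thom. Can you compute the operator norm? {\em Proc. Amer. Math. Soc.}, 142:4265--4276, 2014.

\bibitem{GLL} S.~Gribling, D.~de~Laat, and M.~Laurent. Matrices with high completely positive semidefinite rank. {\em Linear Algebra Appl.}, 513:122--148, 2017.

\bibitem{GL} S.~Gribling and M.~Laurent. Semidefinite programming formulations for the completely bounded norm of a tensor. arXiv:1901.04921.

\bibitem{KV} D.~S. Kalyuzhny\u{\i}-Verbovetzki\u{\i}. Carath\'eodory interpolation on the non-commutative polydisk. {\em J. Funct. Anal.}, 229:241--276, 2005. arXiv:math/0412161.

\bibitem{Kn} G.~Knese. Testing von Neumann inequalities with nilpotent matrices. arXiv:2501.15671.

\bibitem{LT} C.-K. Li and B.-S. Tam. A note on extreme correlation matrices. {\em SIAM J. Matrix Anal. Appl.}, 15:903--908, 1994.

\bibitem{Pat} G.~Pataki. On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues. {\em Math. Oper. Res.}, 23:339--358, 1998.

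\bibitem{Ts} B.~S. Tsirelson. Some results and problems on quantum Bell-type inequalities. {\em Hadronic J. Suppl.}, 8:329--345, 1993.

\end{thebibliography}
\end{document}
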